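# Transducer Synthesis up to Hamming and Edit Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a specification relating finite input words to finite output words, approximate synthesis asks for a sequential transducer whose output always lies within bounded distance of an allowed output. Filiot, Jecker, Madnani and Sunny (ICALP 2025) showed that this is decidable for rational functions, and undecidable for rational relations under the Levenshtein distance. They left open the Hamming distance, the letter-to-letter setting, and the variants in which a bound $k$ is given.

We answer these three questions. In the letter-to-letter setting, where exact synthesis is decidable, approximate synthesis is undecidable for the Levenshtein distance and ExpTime-complete for the Hamming distance. For rational relations, it is undecidable for the Hamming distance too. When $k$ is given, approximate determinisation and approximate functionality are decidable. In particular, one can compute the least distance between a rational function and a sequential function, together with a transducer that attains it. Such a transducer may need doubly exponentially many states.

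## 1 Introduction

**Exact and approximate synthesis.** A specification $S\subseteq\Sigma^*\times\Gamma^*$ assigns to each input $u$ a set $S(u)$ of allowed outputs. Synthesis asks for a finite-memory program that reads $u$ from left to right and writes a word of $S(u)$. Many specifications admit no such program, although they nearly do. For example, moving the last letter of a word to the front requires unbounded memory, but copying the word gives a result that is wrong by at most two edits. Approximate synthesis asks for a program whose error is bounded independently of the input.

**Synchronous specifications.** In the setting of Church's problem, both the specification and the implementation write one letter for each letter read. Exact synthesis then reduces to a finite game [5], and it is ExpTime-complete for non-deterministic specifications (see, e.g., [10]). It remains decidable if the implementation may postpone its outputs [6].

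**Asynchronous specifications.** For arbitrary finite transducers, exact synthesis is undecidable [6, 11]. If the specification is a function, it amounts to determinisation, which is decidable [2]. Filiot, Jecker, Madnani and Sunny [12] introduced the approximate versions of these problems. They proved approximate determinisation decidable for the Hamming and Levenshtein distances, and approximate synthesis from rational relations undecidable for the Levenshtein distance. They also showed how to decide whether a relation is close to a rational function, a problem called approximate functionality. Among the questions left open in [12, Section 6] are the following.

1. Is approximate synthesis from rational relations decidable for the Hamming distance?
2. Is it decidable when specification and implementation are letter-to-letter?
3. What happens to these problems when a bound $k$ on the distance is part of the input?

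**Contributions.** We settle the three questions. The table gives the results for synthesis, with new entries in bold. Approximate functionality with a given bound is decidable as well (Theorem 12).

| Specification | Implementation | Finite Hamming distance | Finite Levenshtein distance | Distance at most $k$ |
|---|---|---|---|---|
| synchronous | synchronous | **ExpTime-complete** | **undecidable** | **decidable** |
| synchronous | sequential | **decidable** | **undecidable** | **in 2ExpTime** |
| functional | sequential | decidable [12] | decidable [12] | **PSpace-hard, in 2ExpTime** |
| arbitrary | sequential | **undecidable** | undecidable [12] | undecidable for $k=0$ [6] |

Thus allowing a bounded number of edits turns Church's problem on finite words into an undecidable problem, although it is decidable for each given number of edits.

**Difficulties and examples.** Two words at small Levenshtein distance may be shifted copies of each other. An automaton reading a word together with its shift by $j$ positions can compare successive Turing machine configurations of length about $j$. This suggests a reduction, but two obstacles remain. First, the usual test "the encoding contains an error" can be passed with a single edit, by faking an error. Second, when $j$ is large the automaton sees two unrelated parts of the input, so the input can imitate a computation of small width. We overcome both by cutting the input into blocks, requiring a test to succeed in every block, and adding an escape clause whose price is the length of a block. An input that defeats a budget of $k$ edits must then have only blocks longer than $k$, hence longer than any affordable shift.

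When $k$ is given, the difficulty is that an optimal implementation may have to wait. No word is within distance $1$ of all three words $aa$, $bb$, $cc$, but any two of them have such a centre. If the output must begin with one of the three, the implementation has to buffer its output until the input rules one out. We show that this can take exponentially many steps, and we bound the amount of waiting that can be useful.

**Structure of the paper.** Section 2 defines the problems and proves a lower bound. Section 3 treats the letter-to-letter setting. Section 4 presents a game for implementations that postpone their outputs. Section 5 deals with asynchronous specifications.

**Related work.** The distance between two given transducers is computable if they are functional [1] or finite-valued [16]; see also [8] for the Hamming distance. Streaming repair [3] asks for a bounded number of edits that bring the input into a regular language. Our Hamming upper bound is an application of Bojańczyk's reduction of limitedness to an $\omega$-regular game [4], and is close to the cost games of [7]. The replacement of input blocks by longer equivalent ones comes from delay games [13, 14]. The decidability part of Proposition 7 also follows from the theorem of [11] on deterministic rational relations; we prove it directly to get an explicit bound. Our PSpace and size lower bounds adapt two techniques of Exibard, Filiot and Jecker [10] for exact synthesis.

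## 2 Approximate synthesis problems

**Words and distances.** We write $w[i]$ for the $i$th letter of $w$ and $w[i..j]$ for a factor. The Levenshtein distance $d_L(u,v)$ is the least number of insertions, deletions and substitutions turning $u$ into $v$. The Hamming distance $d_H$ allows substitutions only, and is infinite on words of different lengths. Below, $d$ denotes either of them, and $d(u,V)=\min_{v\in V}d(u,v)$. We have $\big||u|-|v|\big|\le d_L(u,v)\le d_H(u,v)$.

If $d_L(u,v)\le k$, the unedited letters form an order-preserving matching that leaves at most $k$ letters of each word unmatched. Each edit disturbs at most one of any family of disjoint factors of $u$. So among $k+1$ disjoint factors, one is *copied*: there is $\delta$ with $|\delta|\le k$ such that $v[i+\delta]=u[i]$ for all positions $i$ of that factor.

**Transducers.** A transducer $T$ has a finite set $Q$ of states, sets of initial and final states, finitely many transitions $p\xrightarrow{a|v}q$ with $a\in\Sigma$ and $v\in\Gamma^*$, and a terminal word for each final state. A run is *initial* if it starts in an initial state, and *accepting* if it also ends in a final state. The set $T(u)$ consists of the outputs of the accepting runs on $u$, each followed by the relevant terminal word. The domain $\mathrm{dom}(T)$ is the set of $u$ with $T(u)\neq\varnothing$. We identify $T$ with the relation it defines, and assume that every state occurs on an accepting run.

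A transducer is *functional* if $|T(u)|\le1$ for all $u$; it then defines a *rational function*. It is *synchronous* if each transition writes exactly one letter and all terminal words are empty. It is *sequential* if it has one initial state and at most one transition for each state and input letter.

For a sequential transducer $g$, let $g[u]$ be the output of its run on $u$, without the terminal word. There is a constant $C$ such that
$$g(us)=g[u]\,z\quad\text{with}\quad |z|\le C(|s|+1)\qquad\text{whenever } us\in\mathrm{dom}(g).\tag{1}$$

**The problems.** For a sequential transducer $g$ with the same domain as $T$, let
$$d(g,T)=\sup_{u\in\mathrm{dom}(T)}d\big(g(u),T(u)\big).$$
The *approximation problem* asks whether $d(g,T)<\infty$ for some such $g$. The *threshold problem* asks whether $d(g,T)\le k$ for some such $g$, where $k$ is given in unary. If $d(g,T)=0$, we say that $g$ *realises* $T$. In the *letter-to-letter* setting, both $T$ and $g$ must be synchronous.

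**PSpace-hardness.** Let $m\ge2$, let $L_1,\dots,L_m$ be non-empty prefix-closed regular languages, and let $\pi$ be a morphism that maps each letter to a word of length at most one. With fresh input letters $e_j$ and fresh output letters $c_j$, define
$$f(we_j)=c_j^{\,m-1}\,\pi(w)\qquad\text{for }1\le j\le m\text{ and }w\in L_j.$$
A transducer computes $f$ by guessing $j$. Its size is polynomial in that of $\pi$ and of automata for the $L_j$. Put $L_\cap=\bigcap_jL_j$.

**Lemma 1.** *Some sequential transducer $g$ satisfies $d(g,f)\le m-2$ if and only if $\pi(L_\cap)$ is finite. Every such $g$ has $|g[w]|\le m-2$ for all $w\in L_\cap$.*

*Proof.* Assume that $\pi(L_\cap)$ is finite. As long as the input $w$ is in $L_\cap$, the transducer stores $\pi(w)$ and writes nothing. If it reads $e_j$ during this phase, it writes $f(we_j)$. Otherwise the input leaves some $L_i$. The transducer then writes the $m-1$ letters $c_j$ with $j\ne i$, followed by the stored word, and goes on applying $\pi$. The input can only end with some $e_j$, $j\neq i$, so the Hamming distance is $m-2$.

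Conversely, let $d(g,f)\le m-2$ and $w\in L_\cap$. Match $g(we_j)$ with $c_j^{m-1}\pi(w)$. Some letter of the header $c_j^{m-1}$ is matched. The first such letter is matched with an occurrence of $c_j$ preceded by unmatched letters only. So $c_j$ occurs among the first $m-1$ letters of $g(we_j)$. If $|g[w]|\ge m-1$, these letters would be the same for all $j$ and would include $m$ distinct letters. Hence $|g[w]|\le m-2$. By (1), $|g(we_1)|$ is bounded on $L_\cap$, and so is $|\pi(w)|$. ∎

**Proposition 2.** *The threshold problem for functional transducers is PSpace-hard.*

*Proof.* Given DFAs $A_1,\dots,A_m$ over $\Sigma$, take $L_j=\Sigma^*\cup L(A_j)\#^*$, and let $\pi$ erase every letter except $\#$. Then $\pi(L_\cap)$ is finite if and only if $\bigcap_jL(A_j)=\varnothing$. This condition is PSpace-complete [15]. ∎

## 3 The synchronous setting

**Hamming distance.** Substitutions do not move letters, so errors can be counted along the runs of the specification.

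**Theorem 3.** *The letter-to-letter approximation problem for $d_H$ is ExpTime-complete.*

*Proof.* Consider the following infinite game. In round $i$, Adam chooses an input letter $a_i$. Eve answers with an output letter $b_i$ and a set $\Delta_i$ of transitions of $T$ reading $a_i$. An initial run is *kept* if its $i$th transition lies in $\Delta_i$ for every $i$. That transition is an *error* if it does not write $b_i$. Eve wins if

- every prefix $a_1\cdots a_i\in\mathrm{dom}(T)$ has a kept accepting run, and
- no infinite kept run has infinitely many errors.

Suppose that $g$ is synchronous and $d_H(g,T)\le k$. Eve plays the letters written by $g$, or arbitrary letters once $g$ has no run. Let $\kappa_i(q)$ be the least number of errors of an initial run on $a_1\cdots a_i$ ending in $q$. She puts $p\xrightarrow{a_i|b}q$ in $\Delta_i$ exactly when
$$\kappa_i(q)=\kappa_{i-1}(p)+[b\ne b_i]\le k.$$
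Every kept run has at most $k$ errors. On a word of the domain, an accepting run with the fewest errors is kept. So Eve wins.

Conversely, the winning condition is $\omega$-regular, so if Eve wins she does so with some finite number $m$ of memory states [5]. We claim that every kept run then has fewer than $m|Q|$ errors. Otherwise, consider the pair formed by the memory state and the state of the run, at time $0$ and just after each error. Two of these pairs coincide. Repeating the input between them forever gives an infinite kept run with infinitely many errors, a contradiction. Hence the letters $b_i$ define a synchronous transducer which, restricted to $\mathrm{dom}(T)$, is at finite distance from $T$.

The first winning condition is checked by a subset construction. The negation of the second is recognised by a Büchi automaton with $O(|Q|)$ states. Determinisation [17] gives a parity game of exponential size with $O(|Q|)$ priorities, which can be solved in exponential time.

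For hardness, we reduce from exact letter-to-letter synthesis. Given $T$, let $T^\#$ consist of the pairs $(u_1\#\cdots u_n\#,\ v_1\#\cdots v_n\#)$ with $n\geq 0$ and $v_i\in T(u_i)$. If $T$ is realisable, so is $T^\#$. Conversely, let $d_H(g,T^\#)\le k$. Suppose that after every $x\in\mathrm{dom}(T^\#)$, there is a word $u\in\mathrm{dom}(T)$ on which $g$ writes a word outside $T(u)$. Concatenating $k+1$ such words, each followed by $\#$, forces $k+1$ errors. So after some $x$, the transducer $g$ answers correctly on all of $\mathrm{dom}(T)$, which yields a realiser of $T$. ∎

**Levenshtein distance.** Let $M$ be a deterministic Turing machine with a right-infinite tape, started on the empty tape, that never moves off the left end. Call $M$ *bounded* if it visits finitely many cells. Boundedness is undecidable: a machine that simulates another one, and visits a new cell after each simulated step, is bounded exactly when the simulated machine halts.

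A *row* is a word describing a configuration of $M$ on an initial segment of the tape, with one letter per cell. The letter of the scanned cell also carries the state. We write $B\vdash C$ if $B$ and $C$ are rows of equal length and $C$ is the successor of $B$. This relation is synchronous. A row is *initial* if it describes the initial configuration, and *full* if its last cell is scanned.

Let $\Theta$ be the alphabet of rows. We add a separator $\#$, two *markers* $\triangleright_0,\triangleright_1$, a letter $!$, and two letters $\bot,\top$ used only in outputs. A *block* is a marker followed by a word over $\Theta\cup\{\#\}$. A word is *well formed* if it is a non-empty concatenation of blocks in which the two markers alternate.

Let $u$ be well formed, let $|v|=|u|$, and let $p$ be the position of a marker in $u$. The *echo* of $p$ is the least $p'\ge p$ such that $v[p']$ is a marker. We call $p$ *faulty* if its echo $p'$ exists and one of the following holds:

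- **(a)** $p'\le p+1$;
- **(b)** $v[p']\ne u[p]$;
- **(c)** for some $t\ge0$, the word $u$ continues after position $p$ with $C_0\#C_1\#\cdots C_t\#$, and $v$ continues after position $p'$ with $B_0\#\cdots B_{t-1}\#$, where $C_0$ is an initial row of length $p'-p-1$, $B_s\vdash C_{s+1}$ for all $s<t$, and $C_t$ is full.

We say that $v$ is *valid* for $u$ if no marker of $u$ is faulty, or if $v$ carries $\top$ at all positions of some block of $u$. The second alternative is the escape clause.

In (c), the row $B_s$ occupies the same positions in $v$ as $C_{s+1}$ does in $u$. So a finite automaton reading $u$ and $v$ in parallel can check validity. Therefore the following specification is effectively synchronous:
$$S_M(x)=\begin{cases}\{\,v\,!\ :\ v\text{ is valid for }u\,\}&\text{if }x=u\,!\text{ with }u\text{ well formed,}\\ \{x\}&\text{otherwise.}\end{cases}$$
Its domain is total, since $\top^{|u|}$ is valid for $u$.

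**Lemma 4.** *If $M$ is bounded, there is $j$ such that every well-formed $u$ has a valid $v$ with $d_L(u,v)\le2j$.*

*Proof.* Choose $j\geq 2$ such that $M$ never visits cell number $j-1$, the cells being numbered from $1$. If some block of $u$ has length at most $2j$, replace its letters by $\top$.

Otherwise take $v=\bot^j\,u[1..|u|-j]$, so that $d_L(u,v)\le2j$. All blocks are longer than $j$. Hence the echo of a marker position $p$ is $p+j$, and it carries the same marker. This excludes (a) and (b).

Suppose that (c) holds. From position $p+j$ on, $v$ repeats what $u$ contains from position $p$ on. Rows do not contain $\#$, so $B_s=C_s$ for all $s<t$. Thus $C_0\vdash\dots\vdash C_t$ is a computation of $M$ on rows of length $j-1$ that ends with a full row. This contradicts the choice of $j$. ∎

**Lemma 5.** *If $M$ is not bounded, then for every $k\ge1$ there is a well-formed $u$ such that $d_L(u,v)>k$ for every $v$ valid for $u$.*

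*Proof.* For $1\le i\le k$, let $C_0\vdash\dots\vdash C_t$ be the computation of $M$ on rows of length $i$, up to the first full row. Let $h_i$ be the word $C_0\#\cdots C_t\#$ followed by $k$ blanks. Let $u$ consist of $(k+1)(k+2)$ blocks with alternating markers, whose contents cycle through $h_1,\dots,h_k$. Every block is longer than $k$.

Let $|v|=|u|$ and $d_L(u,v)\le k$. Then $v$ contains at most $k$ letters $\top$, so the escape clause does not apply. Split $u$ into $k+1$ groups of $k+2$ consecutive blocks. One group is copied to $v$, with a displacement $\delta$ such that $|\delta|\le k$. The $k$ inner blocks of this group contain all of $h_1,\dots,h_k$. We find a faulty marker among them.

- If $\delta\in\{0,1\}$, let $p$ start any inner block. Then $v[p+\delta]$ is a marker, so (a) holds.
- If $\delta<0$, let $p$ start an inner block, of length $\ell$. Then $v[p..p+\ell+\delta]=u[p-\delta..p+\ell]$. The only marker in this factor is its last letter, which starts the next block and differs from $u[p]$. So (b) holds.
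- If $\delta\ge2$, let $p$ start the inner block with content $h_{\delta-1}$. The factor $v[p..p+\delta-1]$ copies the last $\delta$ letters of the preceding block, and contains no marker. So the echo of $p$ is $p+\delta$, and (c) holds with $B_s=C_s$.

Hence $v$ is not valid for $u$. ∎

**Theorem 6.** *The approximation problem for $d_L$ is undecidable for synchronous specifications with total domain, whether or not the implementation is required to be synchronous.*

*Proof.* If $M$ is bounded, then by Lemma 4 the identity is at finite distance from $S_M$. The identity is computed by a one-state synchronous transducer.

Conversely, let $g$ be any sequential transducer with $d_L(g,S_M)\le k$, and let $u$ be well formed. Since $S_M(u)=\{u\}$, we have $d_L(u,g(u))\le k$. By (1), $d_L(g(u),g(u!))\le3C$. Finally, $d_L(g(u!),v!)\le k$ for some valid $v$. Therefore $d_L(u,v)\le2k+3C+1$. This bound does not depend on $u$, so $M$ is bounded by Lemma 5. ∎

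The proof shows that even verification is undecidable: one cannot decide whether the identity is at finite Levenshtein distance from a given synchronous specification.

## 4 The look-ahead game

**Lag.** The *lag* of $T$ is the supremum of the length differences between the outputs of two initial runs on the same input. Two runs on the same input have an *unbalanced cycle* if, on some factor of the input, both perform a cycle and the two cycles write words of different lengths.

Let $T$ have $n$ states, and let $L\ge1$ bound the lengths of its transition outputs and terminal words. If some pair of initial runs has an unbalanced cycle, the lag is infinite. Otherwise, removing simultaneous cycles shows that it is at most $n^2L$. The two cases can be distinguished in polynomial time on the product of $T$ with itself, as in [2].

We can append a fresh letter $\dashv$ to every input, and write the terminal words on transitions that read $\dashv$ and enter a new, unique final state. This preserves the answers to our problems and the finiteness of the lag. We call the resulting transducer *endmarked*.

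**Configurations.** Fix an endmarked $T$ of lag at most $D$. Let $u$ be a prefix of a word of $\mathrm{dom}(T)$; equivalently, $u$ has an initial run. Let $c(u)$ be the greatest output length of an initial run on a prefix of $u$. Then $0\le c(ua)-c(u)\le L$. Moreover, every initial run on $u$ has output length between $c(u)-D$ and $c(u)$. We call each unit increase of $c$ a *tick*.

Let $\square$ be a padding letter. For $y\in(\Gamma\cup\{\square\})^{c(u)}$, the *configuration* $\langle u,y\rangle$ is the triple $(A,B,z)$ defined as follows.

- $A$ is the set of pairs $(q,\,c(u)-|v|)$ such that an initial run on $u$ ends in $q$ and writes $v$.
- $B$ is defined like $A$, using only the runs for which $v$ is a prefix of $y$.
- $z$ is the suffix of $y$ of length $\min(D,|y|)$.

The set $A$ depends only on $u$. It determines whether $u\in\mathrm{dom}(T)$, which letters $a$ can follow $u$, how many ticks each of them causes, and the next value of $A$. The configuration $\langle ua,yy'\rangle$ is determined by $\langle u,y\rangle$, $a$ and $y'$. Indeed, a transition $q\xrightarrow{a|x}q'$ extends $(q,\ell)\in B$ exactly when $x$ is a prefix of the word formed by the last $\ell$ letters of $z$ followed by $y'$.

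A configuration is *accepting* if $B$ contains a pair $(q,\ell)$ such that $q$ is final and $z$ ends with $\square^\ell$. Thus $\langle u,y\rangle$ is accepting if and only if $y\in T(u)\,\square^*$. The number $N$ of configurations is at most $4^{n(D+1)}(|\Gamma|+2)^D$.

For a configuration $p$ and an input word $w$ that can be read from it, let $\mathrm{next}(p,w)$ be the set of configurations reached by reading $w$ together with some output of the right length.

**The game.** A *position* is a non-empty set $X$ of configurations with a common first component. The *profile* of $w$ at $X$ is the map $p\mapsto\mathrm{next}(p,w)$ on $X$. There are at most $2^{N^2}$ profiles. If $w$ and $w'$ have the same profile, then they have the same readable extensions $s$, and $ws$ and $w's$ have the same profile.

Call $w$ *long* at $X$ if it causes at least $K=L\cdot2^{N^2}$ ticks. A long word has more than $2^{N^2}$ prefixes with distinct tick counts, and two of them share a profile. Repeating the factor between them gives:
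$$\text{a long word has the same profile as words causing arbitrarily many ticks.}\tag{2}$$

A position $X$ is *safe* if, for every word $w$ that completes the input to a word of $\mathrm{dom}(T)$, some $\mathrm{next}(p,w)$ with $p\in X$ contains an accepting configuration.

The game starts in $X_0=\{\langle\epsilon,\epsilon\rangle\}$. In position $X$, Adam chooses a word $w$ that is long at $X$, Eve chooses $p\in X$, and the play moves to $\mathrm{next}(p,w)$. Eve wins if all visited positions are safe. Only the profile of $w$ matters, so this is a finite safety game. Intuitively, Eve commits to the output for one block of input after seeing the next block.

**Proposition 7.** *The transducer $T$ has a sequential realiser if and only if Eve wins. This can be decided in time doubly exponential in $n+D+L+|\Sigma|+|\Gamma|$.*

*Proof.* Let $g$ realise $T$. Every prefix $u$ of a word of the domain can be completed to a word $us\in\mathrm{dom}(T)$ with $|s|<n$, and then $|g(us)|\ge c(u)-D$. By (1), there is a constant $\Lambda$ such that $|g[u]|\ge c(u)-\Lambda$ for all such $u$.

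Eve maintains words $u,w,y$ such that the current position is $X=\mathrm{next}(\langle u,y\rangle,w)$ and $y$ is a prefix of $g[uw]$. Initially all three are empty.

Such a position is safe. If $uws\in\mathrm{dom}(T)$, then $g(uws)$ extends $y$ and belongs to $T(uws)$. Padded to length $c(uws)$, it leads from $\langle u,y\rangle$ through a configuration of $X$ to an accepting configuration.

When Adam plays a long word, Eve uses (2) to choose $w'$ with the same profile and at least $\Lambda$ ticks. Then $|g[uww']|\ge c(uw)$. Let $y'$ be the prefix of $g[uww']$ of length $c(uw)$. It extends $y$, so $\langle uw,y'\rangle\in X$. Eve chooses this configuration, and the invariant holds for the words $uw,w',y'$.

Conversely, fix a positional winning strategy. The realiser cuts its input as $w_1\cdots w_ms$, where each $w_i$ is the shortest prefix of the remaining input that is long at $X_{i-1}$, and $s$ is not long. Let $p_i\in X_{i-1}$ be Eve's answer to $w_i$, and let $X_i=\mathrm{next}(p_i,w_i)$.

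After reading $w_i$ with $i\ge2$, the realiser writes an output that leads from $p_{i-1}$ to $p_i$ along $w_{i-1}$. At the end of an input in $\mathrm{dom}(T)$, the safety of $X_m$ provides an output that leads from $p_m$ along $w_ms$ to an accepting configuration (from $\langle\epsilon,\epsilon\rangle$ along $s$ if $m=0$). The realiser writes it as its terminal word. The concatenation of these outputs lies in $T(w_1\cdots w_ms)\,\square^*$, and the realiser omits the letters $\square$.

Finite memory suffices, even though blocks may be long. For the previous and the current block, the realiser stores the profile, the tick count, and one witnessing output for each pair of connected configurations. These outputs have length less than $K+L$, and all the data can be updated letter by letter.

Finally, the profiles of long words are found by exploring pairs of a profile and a tick count capped at $K$. Safety is tested by exploring sets of configurations. Once the transitions between configurations are computed, building and solving the game takes time $2^{O(N^2)}$, up to a factor polynomial in $L$ and $|\Sigma|$. ∎

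**Theorem 8.** *For transducers of finite lag, in particular for synchronous ones, the threshold problem is in 2ExpTime. The letter-to-letter threshold problem is decidable too.*

*Proof.* Let $T$ be endmarked, with lag $D\le n^2L$. Define $T_k$ with states $(q,i)$ for $0\le i\le k$. Such a state is initial if $q$ is initial and $i=0$, and final if $q$ is final. For each transition $p\xrightarrow{a|v}q$ of $T$ and each word $z$ with $i+d(v,z)\le k$, add the transition
$$(p,i)\xrightarrow{a|z}(q,\,i+d(v,z)).$$
Remove the unreachable states.

For $m\geq 1$, the distance $d(v_1\cdots v_m,y)$ is the minimum of $\sum_i d(v_i,z_i)$ over all factorisations $y=z_1\cdots z_m$. Hence $T_k(u)=\{y: d(y,T(u))\le k\}$, and the realisers of $T_k$ are exactly the sequential $g$ with $d(g,T)\le k$. The transducer $T_k$ has at most $n(k+1)$ states, lag at most $D+2k$, and outputs of length at most $L+k$. Proposition 7 applies.

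For the letter-to-letter problem, note that the pairs of equal-length words at distance at most $k$ form a synchronous relation. Composing it with the synchronous specification gives an instance of exact letter-to-letter synthesis. ∎

**Finite Hamming distance.** The same replacement of blocks extends Theorem 3 to implementations that postpone their outputs.

**Theorem 9.** *For synchronous specifications and arbitrary sequential implementations, the approximation problem for $d_H$ is decidable.*

*Proof.* For $|w|=|y|$, define a $Q\times Q$ matrix $\mu(w,y)$. Its entry $(p,q)$ is $0$ if some run from $p$ to $q$ reads $w$ and writes $y$. It is $1$ if there are runs from $p$ to $q$ on $w$ but none writes $y$, and $\infty$ if there is no such run. The *type* of $w$ is the set of all matrices $\mu(w,y)$. The type of a concatenation is determined by the types of its factors. So there is a computable $K$ such that every word of length $K$ has the same type as arbitrarily long words.

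Let $d_H(g,T)\le k$. Then $g$ preserves lengths, so by (1) the difference between $|g[u]|$ and $|u|$ is bounded by some $\Lambda$. For each $w\in\Sigma^K$, fix a word $\hat w$ of the same type and of length at least $\Lambda$.

Define a transducer $h$ as follows. On input $w_1\cdots w_ms$, with $|w_i|=K$ and $|s|<K$, it simulates $g$ on $\hat w_1\cdots\hat w_ms$. One of these words is in the domain if and only if the other is. Write the output of $g$ as $\hat y_1\cdots\hat y_mz$ with $|\hat y_i|=|\hat w_i|$. Then $h$ writes $y_1\cdots y_mz$, where $\mu(w_i,y_i)=\mu(\hat w_i,\hat y_i)$. The word $y_i$ is known once $w_{i+1}$ has been read, so $h$ is sequential and is never more than $2K$ letters late.

An accepting run with at most $k$ errors on $\hat w_1\cdots\hat w_ms$ yields an accepting run on $w_1\cdots w_ms$ through the same states at block boundaries, with errors only in the corresponding blocks. Thus $d_H(h,T)\le kK$.

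Consequently, the synchronous specification $\{(u\dashv^{2K},\ \square^{2K}v): v\in T(u)\}$ has a synchronous approximation. Conversely, any synchronous approximation of it gives a sequential approximation of $T$: discard the first $2K$ output letters, use the terminal word to supply the last ones, and replace any remaining $\square$ by a letter of $\Gamma$. We conclude by Theorem 3. ∎

## 5 The asynchronous setting

We first treat the problems in which a bound is given.

**Theorem 10.** *The threshold problem for functional transducers is PSpace-hard and in 2ExpTime. Given a rational function $f$, one can compute the least value of $d(g,f)$ over all sequential $g$ and, if it is finite, a transducer attaining it.*

*Proof.* Hardness is Proposition 2. Let $T$ define $f$. If its lag is finite, Theorem 8 applies.

Otherwise, two initial runs on some word $uv$ have an unbalanced cycle on $v$. Complete them to accepting runs, using words $s$ and $s'$. The difference $|f(uv^is)|-|f(uv^is')|$ is unbounded in absolute value as $i$ grows. For every sequential $g$ with the same domain, the corresponding difference is bounded, by (1). So $d(g,f)=\infty$, and the answer is negative.

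To compute the optimum, first decide whether some sequential function is at finite distance from $f$, which is possible for both distances by [12]. If so, try $k=0,1,2,\dots$ in turn. Proposition 7 constructs the transducer. ∎

Attaining the optimum can be much more expensive than missing it by one.

**Theorem 11.** *There are rational functions $f_m$, defined by transducers of size polynomial in $m$, with the following properties. Distance $m-2$ from $f_m$ is achievable, but only by sequential transducers with at least $2^{2^m-O(m^2)}$ states. Distance $m-1$ is achievable with $2^{O(m)}$ states.*

*Proof.* In a word over $\{1,\dots,m\}$, a *bad $j$-pair* consists of two occurrences of $j$ with no larger letter between them. Every word of length $2^m$ has a bad $j$-pair for some $j$, and some word $\psi$ of length $2^m-1$ has none [14]. As in [10], we attach one bit to each letter.

Over the alphabet $\{1,\dots,m\}\times\{a,b\}$, let $L_j$ contain the words whose first projection has no bad $j$-pair. Let $\pi$ be the second projection, and let $f_m$ be the function of Lemma 1. Each $L_j$ has an automaton with two states, and $L_\cap$ is finite. So distance $m-2$ is achievable. Writing $c_1^{m-1}\pi(w)$ while checking the domain achieves distance $m-1$ with $2^{O(m)}$ states.

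Let $d(g,f_m)\le m-2$, and consider the $2^{2^m-1}$ words $w$ whose first projection is $\psi$. The word $g(we_1)$ is determined by $g[w]$ and the state reached after $w$. By Lemma 1, there are $2^{O(m\log m)}$ possible values of $g[w]$. Each word $g(we_1)$ has length $2^{O(m)}$, so it is within $m-2$ edits of at most $2^{O(m^2)}$ words $c_1^{m-1}\pi(w)$. The bound on the number of states follows. ∎

**Theorem 12.** *Given $T$ and $k$, one can decide whether there is a rational function $f$ with the same domain as $T$ such that $d(v,f(u))\le k$ for all $u$ and all $v\in T(u)$.*

*Proof.* Assume that $T$ is endmarked. If two accepting runs on the same input have an unbalanced cycle, iterating it gives two outputs at distance more than $2k$, and the answer is negative. This can be tested on the product of $T$ with itself. Otherwise, the output lengths of two accepting runs on the same input differ by at most $D=n^2L$ at every step.

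Let $r=t_1\cdots t_m$ be an accepting run, where $t_i$ writes $\ell_i$ letters. For a word $x$ of length at most $\sum_i\ell_i+D+k$, put
$$r\otimes x=(t_1,x_1)\cdots(t_m,x_m),$$
where $x_1\cdots x_m\in x\,\square^*$, $|x_i|=\ell_i$ for $i<m$, and $|x_m|=\ell_m+D+k$. Define $r\otimes x\otimes y$ in the same way. These are words over finite alphabets. Write $u_r$ for the input of $r$.

The set of words $r\otimes v$ with $v\in T(u_r)$ is regular: an automaton guesses a second accepting run and compares its output with $v$, using a buffer of bounded length. The set of words $r\otimes v\otimes y$ with $d(v,y)\le k$ is regular as well, since $v$ and $y$ are read at the same pace. By projection and complementation, the set
$$Z=\{\,r\otimes y\ :\ d(v,y)\le k\text{ for all }v\in T(u_r)\,\}$$
is effectively regular.

Any word $y$ satisfying this condition is within distance $k$ of the output of $r$, so it is short enough to be encoded. Thus $Z$ defines the rational relation that maps each $u\in\mathrm{dom}(T)$ to all words within distance $k$ of every word of $T(u)$. Every rational relation contains a rational function with the same domain [9]. So $f$ exists if and only if this relation has domain $\mathrm{dom}(T)$, which is decidable. ∎

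Without a given bound, an asynchronous specification can simulate shifts at the cost of substitutions.

**Theorem 13.** *The approximation problem for $d_H$ is undecidable.*

*Proof.* Let $\star$ be a fresh output letter. Define $S'_M$ like $S_M$, except that on input $u!$, with $u$ well formed, the outputs are the words $v'!$ where $v'$ arises from a valid $v$ by keeping each letter, erasing it, or replacing it by $\star\star$. This relation is effectively defined by a transducer.

Suppose that $M$ is bounded, and take $j$ and $v$ from the proof of Lemma 4. If the escape clause was used, then $d_H(u,v)\le2j$. Otherwise $|u|>2j$ and $v=\bot^ju[1..|u|-j]$. Erase the letters $\bot$ and replace each of the last $j$ letters by $\star\star$. This gives $v'=u[1..|u|-2j]\star^{2j}$, so $d_H(u,v')\le2j$. Hence the identity is at finite Hamming distance from $S'_M$.

Conversely, suppose that $d_H(g,S'_M)<\infty$ for a sequential $g$. Since $d_L\le d_H$, the proof of Theorem 6 gives a constant $k$ such that every well-formed $u$ satisfies $d_L(u,v')\le k$ for some $v'$ arising from a valid $v$. Say that $e$ letters of $v$ were erased and $s$ were replaced. As $u$ contains no $\star$, we have $2s\le k$. As $|v'|=|u|-e+s\ge|u|-k$, we have $e\le k+s$. Therefore $d_L(v,v')\le e+2s\le3k$, and $d_L(u,v)\le4k$. By Lemma 5, $M$ is bounded. ∎

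**Other edit distances.** The longest-common-subsequence and Damerau–Levenshtein distances are also considered in [12]. Both are within a factor two of $d_L$, so Theorem 6 holds for them. The decidability statements of Theorems 8, 10 and 12 hold too. Indeed, performing at most one edit is an automatic relation, and it is computed by an endmarked transducer whose output length stays within a constant of its input length. Both properties are preserved by $k$-fold composition, and the decidability proofs need nothing else about the distance beyond the triangle inequality and the bound on length differences.

## 6 Conclusion

We have determined which of the approximation problems left open in [12] are decidable. For synchronous specifications, the answer depends on the distance: boundedly many substitutions can be handled by a game, whereas boundedly many insertions and deletions make synthesis undecidable. When the number of edits is given, the problem is decidable for all specifications of finite lag and for all rational functions.

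Two questions remain. The complexity of the threshold problem for functions lies between PSpace and 2ExpTime, and we do not know where. Also, exact synthesis is decidable for finite-valued specifications [11], and PSpace-complete for finite unions of sequential transducers [10]. Such specifications may have infinite lag, so our game does not settle their approximate synthesis problems.
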